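\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbf{Perf}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\RHom}{\mathbb{R}\underline{\mathrm{Hom}}}
\newcommand{\fin}{\hfill $\Box$ \medskip}

\begin{document}

\title{\textbf{Syzygies, retracts and moduli of objects\\ in dg-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of To\"en and Vaqui\'e that the moduli
$D^{-}$-stack $\M_{T}$ of a dg-category of finite type, over any commutative
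ring, is locally geometric and locally of finite presentation, with tangent
complex $\RHom(E,E)[1]$ at a point $E$. Geometricity is deduced from one fibre
sequence, the first syzygy of a perfect complex, and from the cancellation
property of representable morphisms. It requires no deformation theory, no
representability criterion and no totalization of stacks.

\vskip .4cm
\begin{center} \textbf{R\'esum\'e} \end{center}

Nous donnons une preuve courte du th\'eor\`eme de To\"en et Vaqui\'e sur la
g\'eom\'etricit\'e locale du champ $\M_{T}$ associ\'e \`a une dg-cat\'egorie de
type fini. Elle repose sur la premi\`ere syzygie d'un complexe parfait et sur
la propri\'et\'e de simplification des morphismes repr\'esentables, et ne fait
pas appel \`a la th\'eorie des d\'eformations.
\end{abstract}

\tableofcontents

\section*{Introduction}

Many moduli stacks of complexes are known to be algebraic through a single
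theorem, proved by To\"en and Vaqui\'e in \cite{tv}. The aim of this work is
to show that it follows in a few lines from Nakayama's lemma and the formal
properties of geometric stacks.

\bigskip

\begin{center} \textit{The result} \end{center}

Let $T$ be a small dg-category over a commutative ring $k$, and let
$\widehat{T}$ be the derived dg-category of $T^{op}$-modules. For a simplicial
commutative $k$-algebra $A$ one sets
$$\M_{T}(A):=\Map_{dg-Cat}(T^{op},\Perf(A)).$$
This is the space of \emph{pseudo-perfect} $T^{op}\otimes A$-modules, those
whose values are perfect over $A$. The dg-category $T$ is \emph{of finite type}
if $\widehat{T}$ is quasi-equivalent to the derived dg-category $D(B)$ of a
dg-algebra $B$ which is \emph{homotopically finitely presented}, meaning that
$\Map_{dg-Alg}(B,-)$ commutes with filtered colimits. A $D^{-}$-stack is
\emph{locally geometric and locally of finite presentation} if it is a filtered
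union of full substacks, each of which is $n$-geometric for some $n$ and
locally of finite presentation. We prove \cite[Thm. 0.2]{tv} in its original
generality.

\begin{thm}{(Theorem \ref{main}, Corollaries \ref{tangent} and \ref{sat})}\label{intro}
Suppose that $T$ is of finite type, as is the case when $T$ is saturated. Then
$\M_{T}$ is locally geometric and locally of finite presentation. Its tangent
complex at a pseudo-perfect module $E$ is $\RHom(E,E)[1]$, which is
$T(t,t)[1]$ when $E$ is represented by an object $t$ of $T$.
\end{thm}

\bigskip

\begin{center} \textit{The method} \end{center}

We keep the outline of \cite{tv}. One first treats the stack $\PP$ of perfect
complexes, by induction on the amplitude, and then the forgetful morphism
$\M_{T}\to\PP$, by writing $B$ as a retract of a finite cell algebra. The work
in \cite{tv} lies in justifying these two steps, and this is what we replace.

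\begin{itemize}
\item \emph{Retracts.} In \cite[2.15, 2.16]{tv} a retract of a geometric stack
is written as a cosimplicial limit. The tower of partial totalizations is shown
to become affine, and finite presentation is then recovered from the classical
truncation and the cotangent complex. Here the retraction is representable by
induction, and a section of a representable morphism is representable (lemma
\ref{retract}). This gives geometricity and finite presentation together.

\item \emph{Perfect complexes.} The proof of \cite[Prop. 3.7]{tv} takes as
inputs the stack of vector bundles and a calculus of Tor amplitude
\cite[2.22, 2.23]{tv}. It then studies the diagonal of $\PP$, builds a
covering, and proves that the covering is smooth by computing a cotangent
complex and applying the infinitesimal criterion \cite[3.8--3.12]{tv}. Here a
fibre sequence $K\to\mathcal{O}^{r}\to P$ provides smooth coverings both of the
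total space of $P$ (lemma \ref{linear}) and of $\PP$ (proposition \ref{perf}).
The induction starts at the zero complex, all smoothness comes from that of
$\mathbb{A}^{r}$, and the diagonal of $\PP$ is never examined.
\end{itemize}

In particular the cotangent complex appears only in the computation of the
tangent complex, once geometricity is known.

\bigskip

\begin{center} \textit{Related works} \end{center}

The closest works are \cite{tv} and its extension to ring spectra by Antieau
and Gepner \cite[Thm. 5.8]{ag}; see also the exposition \cite{ya}. In
\cite[4.36--4.38]{ag} retracts are again treated by a limit argument, under a
quasi-separatedness hypothesis, with a separate proof of finite presentation.
For perfect complexes on a proper scheme there are also proofs through
representability criteria of Artin--Lurie type, such as \cite{dn}.

The forgetful morphism, the induction on cells and the idea of covering $\PP$
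by splitting off one term of a complex are due to To\"en and Vaqui\'e. So are
the use of loop spaces in corollary \ref{tangent} and the argument of corollary
\ref{sat}, which we include to make the proof complete. The underived stack of
perfect complexes goes back to Hirschowitz and Simpson \cite[\S 21]{hs}. The
statement of lemma \ref{linear} is well known, and its proof is a variant of
\cite[3.9]{tv} and of Simpson's induction for $K(G,n)$ in \cite{si}. The
cancellation property is the classical graph argument of Grothendieck. Our
contribution is the proof of lemma \ref{retract}, which we have not seen
elsewhere, and the arrangement of lemma \ref{linear} and proposition \ref{perf}
that removes the diagonal and the infinitesimal criterion. The
quasi-compactness results of \cite[\S 3.3]{tv} are not part of theorem
\ref{intro} and are not discussed.

\bigskip

\textbf{Conventions:} We use the language of $\infty$-categories, so that all
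limits, colimits and tensor products are derived. Universes are chosen as in
\cite{tv} and left implicit. The letter $A$ denotes a simplicial commutative
$k$-algebra, which is also regarded as a dg-algebra by normalization. A
\emph{stack} is a $D^{-}$-stack for the \'etale topology \cite[\S 2.2]{hag},
and it is \emph{affine} if it is some $\Spec A$.

For a dg-algebra $R$, we write $\Perf(R)\subset D(R)$ for the compact left
modules. They form the thick subcategory generated by $R$. Likewise
$\widehat{T}_{pe}\subset\widehat{T}$ consists of the compact objects. A
dg-algebra is viewed as a dg-category with one object, and $dg-Cat$ carries the
model structure of \cite{tab}. The space of objects of a dg-category $C$ is
$C^{\simeq}$. Indexing is homological, $\pi_{i}=H^{-i}$, so our interval
$[a,b]$ is the interval $[-b,-a]$ of \cite{tv}.

\section{Two classical models}

This section only explains where the two arguments come from. Nothing in it is
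used later.

To see that the stack of vector bundles of rank $r$ is algebraic, consider the
pairs formed by a bundle $P$ and an isomorphism $\mathcal{O}^{r}\to P$. For
fixed $P$ they form an open subset of the total space of $P^{r}$, so they give
a smooth covering. On the other hand, the stack of all such pairs is a point.
When $P$ is a complex we cannot ask for $\mathcal{O}^{r}\to P$ to have zero
fibre, but we can ask for its fibre $K$ to be shorter than $P$. The point is
then replaced by a stack of maps $K\to\mathcal{O}^{r}$, which is known by
induction.

Next, let $i:F\to G$ and $\rho:G\to F$ satisfy $\rho i\simeq id$. For sheaves
of sets, $F$ is the fixed locus of $i\rho$, so it is a scheme if $G$ is. For
stacks this description is false: the fixed locus of the identity is the
inertia stack. It becomes true again if fixed points are taken \emph{relative
to $F$}, that is
$$F\simeq G\times_{G\times_{F}G}G,$$
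the two maps being the diagonal and $(id,i\rho)$. The right hand side involves
$F$ only through its diagonal, which is a retract of the diagonal of $G$ and is
one step closer to being affine.

\section{Preliminaries}

We state the foundational facts that we take from the literature, labelled
(G1)--(G3), (P1)--(P2) and (D1)--(D2), and prove the lemmas needed in \S 3.

\subsection{Geometric stacks}

\begin{df}
Let $n\geq -1$. A morphism of stacks is \emph{$n$-Artin} if it is
$n$-representable and locally of finite presentation in the sense of
\cite{hag}. It is \emph{Artin} if it is $n$-Artin for some $n$.
\end{df}

Thus $X\to\Spec k$ is $n$-Artin when $X$ is $n$-geometric and locally of finite
presentation. The $(-1)$-Artin stacks over $\Spec A$ are the spectra of the
finitely presented (that is, compact) commutative $A$-algebras. We use the
following formal properties, for which see \cite[1.3.3.3--1.3.3.5,
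1.3.4.5]{hag} and, for finite presentation, \cite[\S 1.3.6, \S 2.2.3]{hag}.

\begin{itemize}
\item[(G1)] The $n$-Artin morphisms are $(n+1)$-Artin. Both they and the smooth
$n$-Artin morphisms are stable under composition and base change. For
$n\geq 0$, both classes are Zariski local on an affine target and stable under
disjoint unions of sources. Affine spaces are smooth and $(-1)$-Artin over
their base. Open immersions are smooth and $0$-Artin.

\item[(G2)] For $n\geq 0$, the diagonal of an $n$-Artin morphism is
$(n-1)$-Artin.

\item[(G3)] Let $n\geq 0$, let $S$ be affine, and let $U\to X$ be a smooth
$(n-1)$-Artin covering (that is, epimorphism) of stacks over $S$. If $U\to S$
is $n$-Artin, then so is $X\to S$. If $U\to S$ is moreover smooth, then so is
$X\to S$.
\end{itemize}

Property (G3) is little more than the definition. An atlas of $U$ is an atlas
of $X$, and over the covering $U\times U$ the diagonal of $X$ becomes
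$U\times_{X}U\to U\times U$.

\begin{lem}\label{cancel}
Let $n\geq 0$.
\begin{enumerate}
\item Let $f:X\to Y$ and $g:Y\to Z$ be such that $gf$ is $n$-Artin. If the
diagonal of $g$ is $n$-Artin, for instance if $g$ is $n$-Artin, then $f$ is
$n$-Artin.
\item The stacks which are $n$-Artin over a given stack $Z$ are stable under
fibre products.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ In the factorization $X\to X\times_{Z}Y\to Y$ of $f$, the
first arrow is a base change of the diagonal of $g$ and the second is a base
change of $gf$.

$(2)$ The projection $X_{1}\times_{X_{0}}X_{2}\to X_{2}$ is a base change of
$X_{1}\to X_{0}$, which is $n$-Artin by $(1)$. \fin

\begin{lem}\label{retract}
Let $G\to S$ be $n$-Artin, and let $F$ be a retract of $G$ among stacks over
$S$. Then $F\to S$ is $n$-Artin.
\end{lem}

\textit{Proof:} Let $i:F\to G$ and $\rho:G\to F$ satisfy $\rho i\simeq id$ over
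$S$. By base change we may take $S=\Spec A$. We argue by induction on $n$.

If $n=-1$, then $G=\Spec C$ with $C$ finitely presented over $A$. The stack $F$
is the limit of the tower $\cdots\to G\to G$ with transition maps $i\rho$, so
it is affine. Its algebra is a retract of $C$, hence is finitely presented.

Let $n\geq 0$. For $S'$ affine and $(u,v):S'\to F\times_{S}F$, the $S'$-stack
of paths from $u$ to $v$ in $F$ is a retract, by means of $i$ and $\rho$, of
the $S'$-stack of paths from $iu$ to $iv$ in $G$. These two stacks are the base
changes to $S'$ of the diagonals of $F\to S$ and $G\to S$. By (G2) and the
induction hypothesis, the diagonal of $F\to S$ is therefore $(n-1)$-Artin.

We now apply lemma \ref{cancel} $(1)$ twice. Applied to $G\to F\to S$, it shows
that $\rho$ is $n$-Artin. Applied to $F\to G\to F$, whose composite is the
identity, it then shows that $i$ is $n$-Artin. Hence so is the composite
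$F\to G\to S$. \fin

\subsection{Perfect modules and their total spaces}

We need two standard facts on modules.

\begin{itemize}
\item[(P1)] The functor $A\mapsto D(A)$ satisfies \'etale hyperdescent, and
perfectness is \'etale local (\cite[\S D.6.3, \S 2.8.4]{sag}; see also
\cite[\S 1.3.7]{hag}). In particular $\PP:A\mapsto\Perf(A)^{\simeq}$ is a
stack.

\item[(P2)] A perfect $A$-module $P$ is dualizable, with perfect dual
$P^{\vee}$, and $\pi_{i}P=0$ for $i\ll 0$. Suppose that $\pi_{i}P=0$ for $i<m$.
Then $\pi_{m}P$ is a finitely generated $\pi_{0}A$-module. Moreover, for any
$A\to A'$, the module $\pi_{i}(P\otimes_{A}A')$ is zero for $i<m$, and for
$i=m$ it is the ordinary extension of scalars of $\pi_{m}P$ to $\pi_{0}A'$
(\cite[\S 7.2.1, \S 7.2.4]{ha}).
\end{itemize}

For $x\in\Spec\pi_{0}A$ with residue field $\kappa(x)$, put
$P(x):=P\otimes_{A}\kappa(x)$.

\begin{df}
A perfect $A$-module $P$ has \emph{amplitude in $[a,b]$ at $x$} if
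$\pi_{i}(P(x))=0$ for $i\notin[a,b]$. It has \emph{amplitude in $[a,b]$} if
this holds at every $x$. The interval is allowed to be empty.
\end{df}

The condition at $x$ is unchanged by extension of the residue field, so the
modules of amplitude in $[a,b]$ form a full substack
$\PP^{[a,b]}\subset\PP$. Every perfect $A$-module has amplitude in some finite
interval, since those which do form a thick subcategory containing $A$.

\begin{lem}\label{nak}
\begin{enumerate}
\item The substack $\PP^{[a,b]}$ is open in $\PP$. A perfect module with
amplitude in $[0,n]$ is connective, and it is zero if $n=-1$.
\item Let $P\in\Perf(A)$ have amplitude in $[0,n]$, with $n\geq 0$. Zariski
locally on $\Spec A$ there is a fibre sequence
$$K\longrightarrow A^{r}\longrightarrow P$$
in which $K$ has amplitude in $[0,n-1]$.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ Suppose that $\pi_{i}(P(x))=0$ for all $i<a$. We claim
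that, near $x$, we have $\pi_{i}P=0$ for all $i<a$. Choose $m$ such that
$\pi_{i}P=0$ for $i<m$. If $m<a$, then by (P2) the finitely generated module
$\pi_{m}P$ has zero fibre at $x$, and by Nakayama's lemma it vanishes near $x$.
We localize and replace $m$ by $m+1$. Finitely many such steps prove the claim.

The claim for $P$ and for $P^{\vee}$ gives openness. The claim for $a=0$ gives
connectivity. If all fibres of $P$ vanish, the claim holds for every $a$, and
so $P\simeq 0$.

$(2)$ Fix $x$. As $P$ is connective, the image of $\pi_{0}P$ spans
$\pi_{0}(P(x))$. Choose $A^{r}\to P$ inducing an isomorphism
$\kappa(x)^{r}\simeq\pi_{0}(P(x))$, and let $K$ be its fibre. By the long exact
sequence, $\pi_{i}(K(x))$ is zero for $i<0$ and is $\pi_{i+1}(P(x))$ for
$i\geq 0$. So $K$ has amplitude in $[0,n-1]$ at $x$, and hence near $x$ by
$(1)$. \fin

A perfect complex $P$ on a stack $Y$ is a morphism $Y\to\PP$. Its \emph{total
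space} $\V(P)\to Y$ is defined by requiring the fibre of $\V(P)(A)\to Y(A)$ at
$y$ to be $\Map_{A}(A,y^{*}P)$. It is a stack by (P1). The functor $\V$
commutes with base change and with finite limits, and
$\V(\mathcal{O}^{r})=\mathbb{A}^{r}_{Y}$.

\begin{lem}\label{linear}
Let $P$ be a perfect complex on $Y$ with amplitude in $[-m,n-m]$, where
$m\geq 0$ and $n\geq -1$. Then $\V(P)\to Y$ is $n$-Artin, and it is smooth if
$m=0$.
\end{lem}

\textit{Proof:} If $n=-1$ then $P\simeq 0$ and $\V(P)\simeq Y$. Let $n\geq 0$,
and assume the lemma for $n-1$. Since $\V(P)\simeq Y\times_{\V(P[1])}Y$, lemma
\ref{cancel} $(2)$ reduces us to the case $m=0$. By (G1) we may assume that
$Y=\Spec A$ and that there is a sequence $K\to A^{r}\to P$ as in lemma
\ref{nak} $(2)$. Consider the induced morphism
$$\mathbb{A}^{r}_{Y}\longrightarrow\V(P).$$
Every point $s:\Spec A'\to\V(P)$ lifts to $\mathbb{A}^{r}_{Y}$, because
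$K\otimes_{A}A'$ is connective. Translation by a lift identifies the fibre over
$s$ with $\V(K\otimes_{A}A')$, which is smooth and $(n-1)$-Artin over
$\Spec A'$ by induction. Our morphism is thus a smooth $(n-1)$-Artin covering,
and (G3) applies. \fin

\subsection{dg-categories}

From derived Morita theory we take two statements, valid for any small
dg-category $C$ and any dg-algebra $R$.

\begin{itemize}
\item[(D1)] The space $\Map_{dg-Cat}(C,\Perf(R))$ is naturally equivalent to
the space of $C\otimes R$-modules whose values are perfect over $R$
(\cite[Thm. 4.2]{to}).

\item[(D2)] The Yoneda embedding $C\to\widehat{C}_{pe}$ induces an equivalence
on $\Map_{dg-Cat}(-,\Perf(R))$ (\cite[Thm. 7.2]{to}).
\end{itemize}

\begin{lem}\label{fibre}
For a dg-algebra $B$ and an object $c$ of a dg-category $C$, the fibre at $c$
of $\Map_{dg-Cat}(B,C)\to\Map_{dg-Cat}(k,C)$ is $\Map_{dg-Alg}(B,C(c,c))$,
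naturally in $B$ and in $(C,c)$.
\end{lem}

\textit{Proof:} The fibre is the mapping space in pointed dg-categories. The
inclusion of dg-algebras into pointed dg-categories has the right adjoint
$(C,c)\mapsto C(c,c)$. This preserves fibrations and equivalences, so the
adjunction is a Quillen adjunction and passes to mapping spaces. \fin

\section{The moduli stack of a dg-category of finite type}

We first replace $T$ by a dg-algebra and then prove geometricity. The last
paragraph deals with the tangent complex and with saturated dg-categories.

\subsection{Reduction to a dg-algebra}

For a dg-algebra $B$ we put $\R_{B}(A):=\Map_{dg-Cat}(B,\Perf(A))$, so that
$\R_{B}=\M_{B^{op}}$. By (D1) we have $\R_{k}\simeq\PP$, and the unit of $B$
gives a forgetful morphism $\R_{B}\to\PP$. We write $\R_{B}^{[a,b]}$ for the
inverse image of $\PP^{[a,b]}$.

\begin{lem}\label{morita}
If $\widehat{T}\simeq D(B)$, then $\M_{T}\simeq\R_{B}$.
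\end{lem}

\textit{Proof:} We have $\M_{C}(A)\simeq\Map_{dg-Cat}(C,\Perf(A)^{op})$, and
$\Perf(A)^{op}\simeq\Perf(A)$ by duality. By (D2), the restriction
$\M_{\widehat{C}_{pe}}\to\M_{C}$ is therefore an equivalence for every $C$. For
$C=T$ and $C=B^{op}$ the dg-categories $\widehat{C}_{pe}$ are quasi-equivalent,
as they consist of the compact objects of $\widehat{T}$ and of $D(B)$. \fin

\subsection{Geometricity}

\begin{thm}\label{main}
For $T$ of finite type, $\M_{T}$ is a stack, and it is an increasing union of
open substacks which are Artin over $\Spec k$. In particular it is locally
geometric and locally of finite presentation.
\end{thm}

\textit{Proof:} We prove two propositions, one on $\PP$ and one on the
forgetful morphism. We denote by $\mathcal{P}$ the universal perfect complex on
$\PP$.

\begin{prop}\label{perf}
For $b\geq a-1$, the stack $\PP^{[a,b]}$ is $(b-a+1)$-Artin over $\Spec k$.
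\end{prop}

\textit{Proof of proposition \ref{perf}:} After a shift we have $[a,b]=[0,n]$,
and we use induction on $n$. For $n=-1$ the stack is $\Spec k$, by lemma
\ref{nak} $(1)$.

Let $n\geq 0$. For $r\geq 0$, let $Z_{r}$ be the stack of fibre sequences of
perfect complexes
$$K\longrightarrow\mathcal{O}^{r}\longrightarrow P$$
with fixed middle term, and let $p,q:Z_{r}\to\PP$ send a sequence to $P$ and to
$K$ respectively. A fibre sequence is determined, up to a contractible choice,
by either of its two arrows. Therefore $p$ is the total space of
$\mathcal{P}^{r}$, and $q$ is the total space of $(\mathcal{P}^{\vee})^{r}$.
Consider the open substack
$$U_{r}:=q^{-1}\bigl(\PP^{[0,n-1]}\bigr)\subset Z_{r}.$$

On $\PP^{[0,n-1]}$ the complex $(\mathcal{P}^{\vee})^{r}$ has amplitude in
$[-n,0]$. By lemma \ref{linear} applied to $q$, and by the induction
hypothesis, $U_{r}$ is $n$-Artin over $\Spec k$.

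The long exact sequence shows that $p$ maps $U_{r}$ into $\PP^{[0,n]}$. So
$U_{r}$ is also open in the total space of $\mathcal{P}^{r}$ over
$\PP^{[0,n]}$. By lemma \ref{linear}, $p:U_{r}\to\PP^{[0,n]}$ is smooth and
$n$-Artin.

Finally, lemma \ref{nak} $(2)$ says that $\coprod_{r}U_{r}\to\PP^{[0,n]}$ is a
covering. By (G1) and (G3), $\PP^{[0,n]}$ is $(n+1)$-Artin over $\Spec k$. \fin

\begin{prop}\label{forget}
Let $B$ be a homotopically finitely presented dg-algebra. Then $\R_{B}$ is a
stack, and $\R_{B}^{[a,b]}\to\PP^{[a,b]}$ is Artin for all $a\leq b$.
\end{prop}

\textit{Proof of proposition \ref{forget}:} Call a dg-algebra \emph{good} if it
satisfies the conclusion. The dg-algebra $k$ is good. For any $B$, lemma
\ref{fibre} identifies the fibre of $\R_{B}(A)\to\PP(A)$ at $P$ with
$$\Map_{dg-Alg}(B,\RHom_{A}(P,P)).$$
This has the following consequences, where we use that stacks are stable under
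limits and retracts of functors.

\begin{itemize}
\item \emph{The free dg-algebra $F_{d}$ on $k[d]$ is good, for every
$d\in\mathbb{Z}$.} Indeed $\R_{F_{d}}$ is the total space of
$\mathcal{P}^{\vee}\otimes\mathcal{P}[-d]$. On $\PP^{[a,b]}$ this complex has
amplitude in $[-N,N]$ with $N=b-a+|d|$, and lemma \ref{linear} applies.

\item \emph{A push-out of good dg-algebras is good.} Indeed $B\mapsto\R_{B}$
takes push-outs to fibre products, as one sees on the fibres over $\PP$, and
lemma \ref{cancel} $(2)$ applies.

\item \emph{A retract of a good dg-algebra is good.} This is lemma
\ref{retract}.
\end{itemize}

By the small object argument, we may assume that the graded algebra underlying
$B$ is free on a well-ordered set of variables, the differential of each
involving only earlier ones. Then $B$ is the filtered union of its
sub-dg-algebras generated by finitely many of these variables. Each of them is
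good, because adjoining to $B'$ a variable whose differential is a given cycle
of degree $d$ is the push-out of $k\leftarrow F_{d}\to B'$. When $B$ is
homotopically finitely presented, its identity factors up to homotopy through
one of them. So $B$ is a retract of a good dg-algebra. \fin

We can now prove the theorem. By lemma \ref{morita} we have
$\M_{T}\simeq\R_{B}$ with $B$ homotopically finitely presented. Since every
perfect module has finite amplitude, $\R_{B}$ is the increasing union of its
open substacks $\R_{B}^{[-n,n]}$. The composite
$$\R_{B}^{[-n,n]}\longrightarrow\PP^{[-n,n]}\longrightarrow\Spec k$$
is Artin by propositions \ref{forget} and \ref{perf}. \fin

\subsection{Some consequences}

Let $X$ be an $n$-geometric stack and $x\in X(A)$. Recall from
\cite[\S 1.4.1, Cor. 2.2.3.3]{hag} that $X$ has a cotangent complex at $x$.
This is an $A$-module $L$, with $\pi_{i}L=0$ for $i\ll 0$, such that
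$$\Map_{A}(L,N)\simeq\mathrm{fib}_{x}\bigl(X(A\oplus N)\to X(A)\bigr)$$
naturally in the connective $A$-module $N$, where $A\oplus N$ is the trivial
square zero extension. The tangent complex is
$\mathbb{T}_{X,x}:=\RHom_{A}(L,A)$. The fibre above only depends on an open
substack containing $x$, so by theorem \ref{main} all this applies to
$\M_{T}$.

\begin{cor}\label{tangent}
Let $T$ be of finite type and $E\in\M_{T}(A)$. Then
$$\mathbb{T}_{\M_{T},E}\simeq\RHom_{T^{op}\otimes A}(E,E)[1].$$
If $A=k$ and $E$ is represented by $t\in T$, this is $T(t,t)[1]$.
\end{cor}

\textit{Proof:} Put $E':=E\otimes_{A}(A\oplus N)$. Taking loops in the formula
above and using (D1), we find that $\Map_{A}(L[1],N)$ is the fibre at the
identity of $Aut(E')\to Aut(E)$. An endomorphism of $E'$ lifting the identity
is invertible: the values of its cone are perfect modules with zero fibres, and
so they vanish by lemma \ref{nak} $(1)$. We may thus replace automorphisms by
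endomorphisms. By adjunction, the endomorphisms of $E'$ form the space
$\Map_{T^{op}\otimes A}(E,E\oplus(E\otimes_{A}N))$. Taking the fibre and
looping $m$ more times gives
$$\Map_{A}(L[m+1],N)\simeq\Map_{T^{op}\otimes A}(E[m],E\otimes_{A}N),$$
naturally in the connective module $N$.

Choose $m\geq 0$ such that $L[m+1]$ is connective. By the Yoneda lemma, this
equivalence is $\phi\mapsto(E\otimes\phi)\circ\xi$ for some
$\xi:E[m]\to E\otimes_{A}L[m+1]$. The same formula defines a morphism of
$A$-modules
$$\theta:\RHom_{A}(L[m+1],A)\longrightarrow\RHom_{T^{op}\otimes A}(E[m],E).$$
The case $N=A[j]$ shows that $\theta$ is bijective on $\pi_{i}$ for
$i\geq -j$. As $j\geq 0$ is arbitrary, $\theta$ is an equivalence, and
$\theta[m+1]$ is the one we want. The last assertion is the dg Yoneda lemma.
\fin

Recall that $T$ is \emph{proper} if its complexes of morphisms are perfect over
$k$ and $\widehat{T}$ has a compact generator, and \emph{smooth} if its
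diagonal bimodule is compact. A saturated dg-category is by definition smooth,
proper and triangulated. The following argument is a condensed form of
\cite[2.8--2.13]{tv}.

\begin{cor}\label{sat}
A smooth and proper dg-category $T$ is of finite type, so that theorem
\ref{main} and corollary \ref{tangent} apply to it.
\end{cor}

\textit{Proof:} A compact generator gives $\widehat{T}\simeq D(B)$, with $B$
the opposite of its endomorphism dg-algebra \cite{ke}. The generator lies in
the thick closure of the representable modules, so $B$ is perfect over $k$.
Bimodules correspond to colimit preserving endofunctors \cite[\S 7]{to}, the
diagonal corresponding to the identity, so $B$ is also perfect over
$B\otimes B^{op}$.

Let $R$ be a dg-algebra. A $B\otimes R^{op}$-module $E$ is perfect if and only
if it is perfect over $R^{op}$. The direct implication holds because $B$ is
perfect over $k$. For the converse, $E\simeq B\otimes_{B}E$ lies in the thick
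closure of $(B\otimes B)\otimes_{B}E\simeq B\otimes E$, which is perfect. By
(D1) and lemma \ref{fibre}, $\Map_{dg-Alg}(B,R)$ is therefore the fibre at $R$
of
$$\Perf(B\otimes R^{op})^{\simeq}\longrightarrow\Perf(R^{op})^{\simeq}.$$

It remains to see that $\Perf(-)$ commutes with filtered colimits of
dg-algebras. For $R=\mathrm{colim}\,R_{\alpha}$, the exact functor
$\mathrm{colim}\,\Perf(R_{\alpha})\to\Perf(R)$ is fully faithful on the free
module of rank one, and hence on its thick closure, which is the whole source.
Its essential image thus contains $R$ and is stable under shifts and cones. It
is stable under retracts too, since an idempotent of the homotopy category
comes from an idempotent over some $R_{\alpha}$, where it splits. So the
functor is an equivalence, and $B$ is homotopically finitely presented. \fin

\end{document}
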